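# Thresholds, Cycles, and Computation: The Limits of Impossibility in Game Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the long-run behavior of players be made to coincide with the Nash equilibria of their game? Milionis, Papadimitriou, Piliouras and Spendlove exhibited a degenerate game in which no dynamics has the Nash equilibria as its chain recurrent set. They extended this to $\epsilon$-approximate equilibria for small $\epsilon$ (numerically, up to $0.09$), and conjectured that in nondegenerate games the obstruction becomes computational. We find the exact range of the approximate impossibility theorem. For $K$ players with payoffs in $[0,1]$, it holds on an open set of games for every $0<\epsilon<1-1/K$, and it holds for no game when $\epsilon\ge 1-1/K$. We then show that, for nondegenerate two-player games, the conjecture is false unless PPAD is easy. Every such game has a dynamics whose chain recurrent set is exactly its set of Nash equilibria, and whose direction and speed can be computed in polynomial time. The key step removes all cycles from an End-of-Line graph while keeping its endpoints.

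## 1 Introduction

Nash equilibria are often justified by the hope that players who keep adjusting their behavior will settle on them. To test this hope generously, allow the players any continuous, deterministic, memoryless rule for moving through the space of mixed profiles. In Conley's theory [7], the long-run behavior of such a rule is captured by its *chain recurrent set*: the points that return to themselves when arbitrarily small errors are permitted along the way. Milionis, Papadimitriou, Piliouras and Spendlove [19, 20] call a dynamics *Type III* if this set is the set of Nash equilibria, and *Type III$_\epsilon$* if it is the set of $\epsilon$-approximate equilibria.

They proved that a degenerate $3\times3$ game has no Type III dynamics. Since degenerate games have measure zero, they proposed two ways to make the obstruction robust. The first is approximation: for small $\epsilon$, a set of games of positive measure has no Type III$_\epsilon$ dynamics. The computations in [19] take this up to $\epsilon=0.09$, and show that the obstruction in their game is gone by $0.12$. We determine the optimal range for every number of players.

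**Main Result (informal).** *With $K$ players, Type III$_\epsilon$ dynamics are impossible on an open set of games if $0<\epsilon<1-1/K$. They exist in every game if $\epsilon\ge1-1/K$.*

For two players the threshold is thus $1/2$, and $3\times3$ games suffice to reach it.

The second way is complexity. A nondegenerate game has a Type III dynamics that heads toward a chosen equilibrium, but one must first find that equilibrium. It is conjectured in [19] that producing an algorithm for the direction and speed of *any* Type III dynamics is PPAD-hard.

**Second Result (informal).** *A single polynomial-time algorithm computes the direction and speed of a Type III dynamics in every nondegenerate two-player game.*

This does not make equilibria easy to find, because the trajectories may be exponentially long. We do not settle the clause of the conjecture about exact equilibria with three or more players. For arbitrary games we obtain tractable dynamics whose chain recurrent set is a finite set of exponentially accurate equilibria.

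**How can a local rule avoid all recurrence?** The equilibria of a nondegenerate two-player game are the endpoints of paths in the Lemke–Howson graph, and it is natural to make the dynamics follow these paths. But the graph may also contain cycles. These would become periodic orbits, and locally a cycle looks just like a path. A machine with polynomial space can tell them apart, and can compute a rewiring that splices every cycle into a path. By an idea of Barrington, this rewiring factors into exponentially many small exchanges, each computable in polynomial *time*. The trajectories perform the exchanges one after another.

## 2 Related work

The impossibility theorem of [19, 20] uses a game of Kohlberg and Mertens [17] whose equilibria form a circle, following an observation of Benaïm, Hofbauer and Sorin [3]. Unlike the theorem of Hart and Mas-Colell [12], it does not require the dynamics to be uncoupled. The underlying restriction on the shape of a global attractor is classical [16]. Soleymani, Farina, Jaillet and Piliouras [24] apply it to first-order equilibria of non-concave games, again with a sufficiently small approximation error. Our Lemma 4.2 is a version of this known principle. The constant $1-1/K$ is familiar from approximation algorithms with small supports [5, 9, 13], and descent on the maximum regret was used by Tsaknakis and Spirakis [25].

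Biggar, Papadimitriou and Piliouras [4] study the complexity conjecture for a hierarchy of convergence notions, from pointwise convergence up to Type III. They confirm it for two families of dynamics. They also show that a tractable dynamics with a tractable Lyapunov function would imply PPAD = CLS.

The closest work to our second result is that of Wang [27]. For every bimatrix game, Wang constructs a polynomial-size circuit whose iterates converge to an equilibrium from every start. That guarantee is pointwise convergence, which allows loops of orbits through equilibria and so does not control the chain recurrent set. For general games, Wang also gives a pointwise convergent map with fast exact evaluation, and a map with a Lyapunov function that can be evaluated to any absolute precision. The last map hides an equilibrium computation of duration $T$ by multiplying the displacement by $2^{-T}$, and Wang notes that it need not obey a lower bound on the speed. We obtain Type III together with exact evaluation, a Lipschitz bound, and a speed bound. The use of four coordinates as a workspace and the local recognition of rational targets also appear in [27].

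We borrow three further tools. The factorization of polynomial-space computations into permutations is due to Barrington [1] and Cai and Furst [6]. Paths are embedded in grids in [8, 11, 14, 22]. Matchings of cells come from Forman's discrete Morse theory [10], and Mrozek and Wanner [21] convert such matchings into semi-flows. We give a direct cubical construction with the quantitative properties we need.

## 3 Preliminaries on Game Theory

A game $g$ has $K\ge2$ players with finite strategy sets. The payoffs $u_k$ take values in $[0,1]$ and extend multilinearly to the product of simplices $X$. All norms are maximum norms. The *regret* of player $k$ and the maximum regret are
$$r_k(x)=\max_i u_k(i,x_{-k})-u_k(x),\qquad f(x)=\max_k r_k(x).$$
We write $NE_\epsilon(g)=\{x:f(x)\le\epsilon\}$ and $NE(g)=NE_0(g)$.

A bimatrix game is *nondegenerate* if no mixed strategy has more pure best responses than the size of its support. Such a game has finitely many equilibria, and the two supports of each equilibrium have equal size [26].

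In computational statements the payoffs are rational, $L$ is the input length, and every algorithm has access to the input. Integers such as $N$ and $D$ have $\mathrm{poly}(L)$ bits. Distinct fractions with denominators at most $D$ differ by at least $1/D^2$. Continued fractions find in polynomial time the one such fraction, if any, in a given shorter interval.

A *line system* is a partial injection $S$ of $[N]=\{0,\dots,N-1\}$ such that $S$ and $S^{-1}$, including whether they are defined, are computable in polynomial time. A vertex is a *source* if $S^{-1}$ is undefined there, a *sink* if $S$ is undefined there, and an *end* in either case. We require that $0$ be a source, and we turn isolated vertices into loops. The arcs $v\to S(v)$ form disjoint paths and cycles. The following is the oriented Lemke–Howson graph for a fixed missing label, with the artificial equilibrium numbered $0$.

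**Proposition 3.1** ([18, 22, 23, 26]). *A nondegenerate bimatrix game has a line system whose ends other than $0$ are in bijection with its Nash equilibria. The bijection and its inverse are computable in polynomial time.*

## 4 Background in Conley Theory

### 4.1 Chain recurrence

A *dynamics* $\varphi=(\varphi_t)$ on $X$ is a continuous semi-flow, or the family of iterates of a continuous map. In the second case all times are integers. A Lipschitz map $F:X\to X$ defines one dynamics of each kind: the iteration of $F$, and the semi-flow of $\dot x=F(x)-x$, which stays in $X$ by convexity.

An $(\eta,\tau)$-*chain* from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$, with $n\geq1$, and times $t_i\ge\tau$ such that $\|\varphi_{t_i}(x_i)-x_{i+1}\|\le\eta$. The set $CR(\varphi)$ consists of the points with an $(\eta,\tau)$-chain to themselves for all $\eta,\tau>0$. An orbit is *complete* if it is defined for all positive and negative times. We use the following standard facts [7, 15].

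- The set $CR(\varphi)$ is compact and invariant, so each of its points lies on a complete orbit inside it.
- It contains the $\alpha$- and $\omega$-limit sets of every complete orbit.
- Every point of $\bigcap_t\varphi_t(X)$ lies on a complete orbit.

### 4.2 Trapping regions and loops

A compact set $T\subset X$ is *trapping* if $\varphi_t(T)\subset\operatorname{int}T$ for all $t>0$.

**Lemma 4.1.** *(a) If $T$ is trapping, $x\in CR(\varphi)$, and $\varphi_s(x)\in T$ for some $s\geq0$, then $x\in T$.*

*(b) Let $Z$ be a set of fixed points and $V$ a continuous function with $V(Z)$ finite. If $V(\varphi_t(x))<V(x)$ for all $x\notin Z$ and $t>0$, then $CR(\varphi)=Z$.*

*Proof.* (a) Take a chain from $x$ to itself with $\tau=s+1$ and with $\eta$ smaller than the distance from $\varphi_1(T)$ to $X\setminus T$. Inductively, every orbit segment ends in $\varphi_1(T)$ and every jump lands in $T$. Hence $x\in T$.

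(b) For $x\notin Z$, choose $c\notin V(Z)$ strictly between $V(\varphi_1(x))$ and $V(x)$. Then $\{V\le c\}$ is trapping, so $x\notin CR(\varphi)$ by (a). ∎

**Lemma 4.2.** *Suppose $CR(\varphi)$ is connected, and let $\Lambda$ be a loop in it. In discrete time, assume that the points of $\Lambda$ are fixed. Then $\Lambda$ is contractible in every neighborhood $U$ of $CR(\varphi)$.*

*Proof.* Fix $\eta$ and $\tau$. By changing the last point of an $(\eta/2,\tau)$-chain, a chain recurrent point can be joined to any point within $\eta/2$ of it. By connectedness, any two chain recurrent points are joined by an $(\eta,\tau)$-chain.

Let $x\in\bigcap_t\varphi_t(X)$, and take a complete orbit through $x$. There are chains from $x$ to an $\omega$-limit point, from there to an $\alpha$-limit point, and from there to $x$. So $x\in CR(\varphi)$. By compactness, $\varphi_t(X)\subset U$ for some $t$.

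Contract $\Lambda$ in the convex set $X$ and apply $\varphi_t$. This contracts $\varphi_t\circ\Lambda$ in $U$. In discrete time $\varphi_t\circ\Lambda=\Lambda$. In continuous time, the loops $\varphi_s\circ\Lambda$, $0\le s\le t$, form a homotopy inside $CR(\varphi)$. ∎

## 5 Game dynamics and approximate equilibria

A dynamics is *Type III$_\epsilon$* for $g$ if $CR(\varphi)=NE_\epsilon(g)$, and *Type III* if this holds with $\epsilon=0$. In discrete time we also require these equilibria to be fixed points, as in [20]. The dynamics we construct fix them in both kinds of time.

**Theorem 5.1 (Sharp Impossibility Theorem).** *Fix $K\ge2$. The following hold in continuous and in discrete time.*

*(a) For each $0<\epsilon<1-1/K$ there is a nonempty open set of $K$-player games, with three strategies per player and payoffs in $(0,1)$, none of which admits Type III$_\epsilon$ dynamics.*

*(b) For $\epsilon\ge1-1/K$, every $K$-player game admits Type III$_\epsilon$ dynamics.*

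*Proof of (a).* **The game.** For $c>1/K$, the function $s-cs^K$ on $[0,1]$ has its unique maximum at $s(c)=(Kc)^{-1/(K-1)}<1$. The maximum value $\mu(c)=(1-1/K)s(c)$ satisfies $1-c<\mu(c)<1-1/K$.

Put $\alpha=3/4$. Choose $\beta>1/K$ so close to $1/K$ that $1-\beta>\max\{\epsilon,\mu(\alpha)\}$ and that the number $\gamma$ defined by
$$\beta=\gamma+(\alpha-\gamma)2^{1-K}$$
lies in $(0,1/K)$. The second condition holds at $\beta=1/K$, because $2^{1-K}\alpha<1/K<\alpha$, and therefore holds nearby. Fix $\epsilon_0$ with
$$1-\beta<\epsilon_0<\mu(\beta).$$

In the game $g$, each player has strategies $A,B,O$. Strategy $O$ always pays $1$. A player who chooses $A$ or $B$ receives $0$ if somebody plays $O$, receives $\alpha$ if all players make the same choice, and receives $\gamma$ otherwise. Let $a_k,b_k$ be the probabilities of $A,B$, and put $s_k=a_k+b_k$. Since $O$ is strictly dominant,
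$$r_k=s_k-P,\qquad P=\gamma\prod_l s_l+(\alpha-\gamma)\Big(\prod_l a_l+\prod_l b_l\Big).$$

**A loop around a hole.** Let $\Lambda$ be the loop of symmetric profiles that runs along the triangle $O\to A\to B\to O$. On the two sides through $O$, we have $f=s-\alpha s^K\le\mu(\alpha)$. On the third side every $s_k=1$ and $P\ge\beta$, so $f\le1-\beta$. Thus $f<\epsilon_0$ on $\Lambda$.

Define $h:X\to\mathbb R^2$ by
$$h(x)=\Big(\max_k s_k-s(\beta),\ \prod_l a_l-\prod_l b_l\Big).$$
The loop $h\circ\Lambda$ starts on the negative horizontal axis and passes through the upper half-plane. It then descends along a vertical line to the right of the origin and returns through the lower half-plane. So it winds once around the origin, and $\Lambda$ is not contractible in the open set $U=\{h\ne0\}$.

If $h(x)=0$, then
$$\prod_l a_l+\prod_l b_l=2\prod_l\sqrt{a_lb_l}\le2^{1-K}\prod_l s_l.$$
Hence $P\le\beta s(\beta)^K$, and $f(x)\ge\mu(\beta)>\epsilon_0$. By compactness, all games $g'$ close enough to $g$ satisfy
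$$\Lambda\subset NE_{\epsilon_0}(g')\subset U. \tag{1}$$

**Connectedness.** In games near $g$ the strategy $O$ is still dominant, so the regrets are polynomials whose coefficients vary continuously with the game. Call $x$ *stuck* if there is no $y\in X$ such that every regret attaining the maximum at $x$ has negative derivative in the direction $y-x$.

We claim that every stuck point of $g$ with $f\le\epsilon_0$ lies on $\Lambda$. Let $s=\max_k s_k$. We may assume $s>0$, since the all-$O$ profile is on $\Lambda$.

1. Scaling all $a_k,b_k$ down changes the maximal regrets at rate $-s+KP$. So $P\ge s/K>0$.
2. If $s_l<s$, scaling $(a_l,b_l)$ up increases $P$ and lowers every maximal regret. So all $s_k$ equal $s$.
3. Write $p_k=a_k/s$ and $C=\prod p_l+\prod(1-p_l)$. Then $P=(\gamma+(\alpha-\gamma)C)s^K$. Since $P\ge s/K$ and $\gamma<1/K$, we have $C>0$. Moreover, $C$ is affine in each $p_k$, so no change of a single $p_k$ can increase it.

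If some $p_k=1$, then $C=\prod_{l\ne k}p_l>0$, and item 3 forces all $p_l=1$. The case $p_k=0$ is symmetric. In both cases $x\in\Lambda$.

Otherwise $\prod_{l\ne k}p_l/(1-p_l)=1$ for every $k$, which forces all $p_l=1/2$. If $s=1$, then again $x\in\Lambda$. If $s<1$, we can also scale all $a_k,b_k$ up, so $P=\beta s^K=s/K$. This gives $s=s(\beta)$ and $f=\mu(\beta)>\epsilon_0$, a contradiction. The claim follows.

Choose a connected open neighborhood $U_0$ of $\Lambda$ with $f<\epsilon_0$ on its closure. A limit of stuck points of games tending to $g$ is stuck for $g$, because a direction of strict descent persists under small changes of the point and the game. Hence, for $g'$ close to $g$, the set $NE_{\epsilon_0}(g')$ contains $U_0$, and all its stuck points lie in $U_0$.

On each connected component of $NE_{\epsilon_0}(g')$, the maximum regret attains its minimum. A minimizer is stuck, since otherwise a short descending segment would stay in the component. So every component meets $U_0$, and $NE_{\epsilon_0}(g')$ is connected.

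By (1) and Lemma 4.2, no $g'$ near $g$ admits Type III$_{\epsilon_0}$ dynamics. Finally, let $\lambda=\epsilon/\epsilon_0<1$. The games $\lambda g'+(1-\lambda)/2$ form an open set with payoffs in $(0,1)$, and their sets of $\epsilon$-equilibria are the sets $NE_{\epsilon_0}(g')$. ∎

*Proof of (b).* Write $t^+=\max\{t,0\}$ and $\delta(x)=(f(x)-\epsilon)^+$. Where $\delta>0$, let $B_k(x)$ be the mixed strategy proportional to the weights
$$w_{k,i}=\big(\delta+u_k(i,x_{-k})-\max_j u_k(j,x_{-k})\big)^+.$$
It is supported on strategies within $\delta$ of a best response. Put $F(x)=x+\frac{\delta}{2}(B(x)-x)$, and $F(x)=x$ where $\delta=0$. The weights are Lipschitz and $\sum_i w_{k,i}\ge\delta$, so $\delta B$ and $F$ are Lipschitz.

Suppose $\delta>0$, and let $x'=x+\theta(B(x)-x)$ with $0<\theta\le\delta/2$. Each $r_k$ is convex in each player's strategy separately. So $r_k(x')$ is at most the expected regret when every player $l$ independently switches from $x_l$ to $B_l(x)$ with probability $\theta$. That regret is at most $f$ if nobody switches, at most $\delta$ if only $k$ switches, and at most $1$ otherwise. Using $f-\delta=\epsilon$, we get
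$$\begin{aligned}1-r_k(x')&\ge(1-\theta)^{K-1}\,(1-f+\theta\epsilon)\\&\ge1-f+\theta\big(\epsilon-(K-1)(1-f)\big)-(K-1)\theta^2.\end{aligned}$$
Since $K\epsilon\ge K-1$, we have $\epsilon-(K-1)(1-f)\ge(K-1)\delta$. Therefore
$$f(x')\le f(x)-(K-1)\theta\delta/2.$$
Take $\theta=\delta/2$ for the iteration, and let $\theta\to0$ for the semi-flow. In both cases $V=\max\{f,\epsilon\}$ decreases strictly off $NE_\epsilon(g)$. Lemma 4.1(b) finishes the proof. ∎

**Remark 5.2.** For example, with $\beta=0.6$, the symmetric two-player game with payoff matrix
$$\begin{pmatrix}0.75&0.45&0\\0.45&0.75&0\\1&1&1\end{pmatrix}$$
and all games near it admit no Type III$_{0.41}$ dynamics. These games have a unique Nash equilibrium, in strictly dominant strategies.

## 6 Nondegenerate games

We call a family of maps $F:X\to X$, indexed by inputs of length $L$, *tractable* if the following hold.

- **(T1)** One algorithm computes $F(x)$ exactly at rational $x$, in time polynomial in $L$ and the length of $x$.
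- **(T2)** $F$ is $2^{\mathrm{poly}(L)}$-Lipschitz.
- **(T3)** $\|F(x)-x\|\ge2^{-\mathrm{poly}(L)}\operatorname{dist}(x,\operatorname{Fix}F)$ for all $x\in X$.

The first two conditions allow evaluation at real points to any precision. The third prevents the work from being hidden in imperceptibly slow motion.

**Theorem 6.1.** *For nondegenerate bimatrix games $g$ there is a tractable family of maps $F_g$ such that, both for the iteration of $F_g$ and for $\dot x=F_g(x)-x$, the chain recurrent set and the set of fixed points equal $NE(g)$.*

To produce an algorithm for the direction and speed of a Type III dynamics, it therefore suffices to print $g$ next to a fixed program. On nondegenerate bimatrix games this task is not PPAD-hard unless PPAD $\subseteq$ FP. Conley's theorem supplies a Lyapunov function, so the dynamics meets the strongest convergence notion of [4]. We do not claim that this Lyapunov function is efficiently computable.

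### 6.1 Removing cycles

**Lemma 6.2.** *From any line system one can construct a line system without cycles whose sources and sinks correspond to the original sources and sinks. The correspondence fixes $0$ and is computable in polynomial time in both directions.*

*Proof.* Add loops so that $N\ge5$ is odd. Extend $S$ to a permutation $\bar S$ by sending the $i$-th smallest sink to the $i$-th smallest source. Let $c(v)=v+1\bmod N$, which is an even permutation, and put $R=\bar S^{-1}c$. Both $\bar S$ and $R$ are computable in polynomial space. The partial map $SR$ is the single cycle $c$ with at least one arc deleted, so it has no cycles.

We will write $R=\sigma_J\cdots\sigma_1$ with $J\le2^{\mathrm{poly}(L)}$. Each $\sigma_j$ will be the identity, a transposition or a 3-cycle, computable from $j$ in polynomial time. Given such a product, define a line system on $[N]\times\{0,\dots,J\}$ by
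$$(v,j-1)\to(\sigma_j(v),j),\qquad(v,J)\to(S(v),0).$$
Its sources are the $(v,0)$ with $v$ a source of $S$, and its sinks are the $(v,J)$ with $v$ a sink of $S$. Its return map to layer $0$ is $SR$, so it has no cycles. It remains to factor $R$.

**The sign.** Let $I$ be the sum of the numbers of pairs $u<v$ of the following three kinds:

1. $S(u)$ and $S(v)$ are defined and $S(u)>S(v)$;
2. $u$ is a sink and $v$ is not;
3. $u$ is a source and $v$ is not.

Let $A$ be the permutation that lists the non-sinks and then the sinks, each in increasing order. Define $B$ likewise for sources. The three counts are the numbers of inversions of $B^{-1}\bar SA$, of $A$, and of $B$. Hence $\bar S$ and $R$ have sign $(-1)^I$.

Each of the three conditions can be tested in polynomial time. So $(0\,1)^I$ has a factorization of the required form, with three factors for each pair $u<v$. The remaining permutation $R'=R\,(0\,1)^I$ is even and computable in polynomial space.

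**The even part.** Write the cycles of $R'$, in the order of their least elements, as products of transpositions. Rewrite each successive pair of transpositions as at most two 3-cycles. This expresses $R'$ as a product of at most $N$ 3-cycles. The $i$-th of them can be found in polynomial space by walking along the cycles with counters. Thus
$$R'=\prod_{i\le N}\ \prod_\kappa\kappa^{\,b(i,\kappa)},$$
where $\kappa$ ranges over all 3-cycles, and the bit $b(i,\kappa)$ says whether $\kappa$ is the $i$-th factor. This bit is computable in polynomial space.

We factor each $\kappa^b$ by the argument of [1, 6]. By the PSPACE-completeness of quantified Boolean formulas, $b$ is the value of a complete binary NAND tree whose leaves are computable in polynomial time. Its depth $d$ can be taken to be a fixed polynomial in $L$.

For a node $\nu$ and a 3-cycle $\kappa$, we define a word $\mathcal W_\kappa(\nu)$ whose product is $\kappa$ if $\nu$ is true and the identity otherwise. At a leaf, the word is that single factor. Now let $\nu$ have children $\nu_0,\nu_1$. Two 3-cycles sharing exactly one point have a 3-cycle as their commutator. So we can choose 3-cycles $\lambda,\mu$ with $\lambda\mu\lambda^{-1}\mu^{-1}=\kappa^{-1}$. Put
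$$\mathcal W_\kappa(\nu)=\kappa\cdot\mathcal W_\lambda(\nu_0)\,\mathcal W_\mu(\nu_1)\,\mathcal W_{\lambda^{-1}}(\nu_0)\,\mathcal W_{\mu^{-1}}(\nu_1).$$
The product is the identity if both children are true, and $\kappa$ otherwise. Pad the initial $\kappa$ with identities so that the five parts have equal length. The word at the root has length $5^d$. Its $j$-th factor is found by descending the tree along the base-5 digits of $j$ and evaluating at most one leaf. ∎

### 6.2 From paths to dynamics

Let $Q=[0,1]^4$. The next proposition places the ends of a line system at prescribed profiles and creates no other recurrence.

**Proposition 6.3.** *Suppose we are given:*

1. *a linear map $\pi:X\to Q$ and a map $\Phi_0:Q\to X$ with $\pi\Phi_0=\mathrm{id}$, both satisfying (T1) and (T2);*
2. *a line system and, for each end $e\ne0$, a rational profile $z_e$ computable in polynomial time;*
3. *an integer $D$ such that the coordinates of every $q_e=\pi(z_e)$ are fractions in $(0,1)$ with denominators at most $D$.*

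*Call the first coordinate of $q_e$ the* address *of $e$. Assume that the addresses are distinct, and that from a fraction one can find in polynomial time the end with that address, or learn that there is none. Then there is a tractable $F$ such that, in both kinds of time, the chain recurrent set and the set of fixed points equal $\{z_e:e\ne0\}$.*

*Proof.* By Lemma 6.2, assume that the line system has no cycles. Let $[N]$ be its vertex set, and put $M=100ND^2$ and $\rho=1/(3D^2)$.

We draw the paths in a three-dimensional grid and turn each into a valley in four dimensions. Away from the valleys, the motion falls to a floor and drains into the path that starts at $0$.

**Step 1: drawing the paths.** For each end $e\ne0$, put
$$\ell_e=\lfloor Mq_{e,1}/2\rfloor,\qquad p_{e,j}=\lfloor Mq_{e,j}\rfloor\quad(j=2,3,4).$$
The numbers $\ell_e$ lie strictly between $N$ and $M/2-1$, and differ from one another by at least $2$. Also $2\le p_{e,j}\le M$. Given an integer $\ell$, we can find the end with $\ell_e=\ell$, if there is one, by searching $[2\ell/M,(2\ell+2)/M)$ for an address.

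Extend the paths by one arc at each such end, so that the new end has label $\ell_e$. In $H=[0,M]^3$, draw each arc $\ell\to\ell'$ as the lattice path with corners
$$\begin{gathered}(2\ell,0,1),\ (2\ell+1,0,1),\ (2\ell+1,\ell+1,1),\ (2\ell+1,\ell+1,0),\\(2\ell',\ell+1,0),\ (2\ell',\ell+1,1),\ (2\ell',0,1).\end{gathered}$$
Complete the drawing as follows, writing $p_j=p_{e,j}$.

- The *main path*, which starts at label $0$, begins with $(0,0,0),(0,0,1)$.
- At any other source $\ell=\ell_e$, the path begins with $(2\ell-1,p_2,p_3),(2\ell,p_2,p_3),(2\ell,p_2,1),(2\ell,0,1)$.
- At a sink $\ell=\ell_e$, the path finishes with $(2\ell,0,1),(2\ell+1,0,1),(2\ell+1,p_2,1),(2\ell+1,p_2,p_3)$.

At third coordinate $0$, the line with second coordinate $\ell+1$ is used only by the arc leaving $\ell$. At positive third coordinate, the planes with first coordinates $2\ell$ and $2\ell+1$ are reserved for entering and leaving $\ell$, respectively. The extra point $(2\ell_e-1,p_2,p_3)$ is free, because $\ell_e-1$ is not a label.

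So the drawn paths are simple and vertex-disjoint. The same description lets us decide in polynomial time whether a lattice point is on a path, and find its neighbors there.

**Step 2: ordering the cells.** Subdivide $H\times[0,M]$ into unit cubes. We partition all cells, of all dimensions, into *blocks*. A block is a single cell, or a pair consisting of a cell and one of its facets. We list the blocks so that every initial segment of the list is closed under taking faces.

Write a drawn path as $v_0,\dots,v_k$, with edges $E_i=[v_{i-1},v_i]$; note that $k\ge2$. Let $h$ be the number $p_{e,4}$ of its sink. If it is not the main path, let $h'$ be that of its source. The list is as follows.

1. For each path, take the single cell $v_k\times\{h\}$. Then take the pairs $(v_k\times\{j-1\},\,v_k\times[j-1,j])$ for $j=h,\dots,2$, and the pairs $(v_{i-1}\times\{1\},\,E_i\times\{1\})$ for $i=k,\dots,2$.
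2. For the main path, take $(v_0\times\{1\},\,E_1\times\{1\})$ and then $(v_0\times\{0\},\,v_0\times[0,1])$. Here $v_0$ is the origin. Fill the floor $H\times\{0\}$ by sweeping the origin along the first axis, the resulting segment along the second, and the resulting square along the third. Each sweep uses the pairing and order of item 5 in its own direction.
3. For each other path, take $(v_0\times\{j\},\,v_0\times[j-1,j])$ for $j=1,\dots,h'$, and $(v_1\times\{j\},\,v_1\times[j-1,j])$ for $j=2,\dots,h'$. Then take the single cell $E_1\times\{h'\}$, and the pairs $(E_1\times\{j-1\},\,E_1\times[j-1,j])$ for $j=h',\dots,2$.
4. For each path, take $(v_i\times[0,1],\,E_i\times[0,1])$ for $i=1,\dots,k$.
5. Over each cell $C$ of $H$, the cells listed so far now fill $C\times[0,j_C]$ for some $j_C\geq0$. Take the remaining pairs $(C\times\{j\},\,C\times[j-1,j])$, by increasing $\dim C$ and then increasing $j$.

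In each item, all faces of a new block lie in that block or in earlier ones. The block containing a given cell can be computed in polynomial time, since it depends only on the nearby part of the drawing and on $h$ or $h'$. The position of the block in the list is never computed.

Encode a cell by twice its center, $c\in\{0,\dots,2M\}^4$. The facets of $c$ are obtained by changing one odd coordinate by $\pm1$. There is exactly one single cell $c_e$ for each end $e\ne0$:
$$c_e=\begin{cases}(4\ell_e+2,\,2p_{e,2},\,2p_{e,3},\,2p_{e,4})&\text{for a sink},\\(4\ell_e-1,\,2p_{e,2},\,2p_{e,3},\,2p_{e,4})&\text{for a source}.\end{cases}$$

**Step 3: a dynamics on $Q$.** We first align the grid with the points $q_e$. For $j=1,\dots,4$, define
$$\xi_j(t)=2Mt+\sum_a d_{j,a}\,\big(1-|t-a|/\rho\big)^+,$$
where $a$ ranges over the fractions in $(0,1)$ with denominator at most $D$. For $j\ge2$, let $d_{j,a}=2\lfloor Ma\rfloor-2Ma$. Let $d_{1,a}=c_{e,1}-2Ma$ if $a$ is the address of $e$, and $d_{1,a}=0$ if $a$ is not an address.

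The tents in this sum have disjoint supports inside $(0,1)$, and $|d_{j,a}|\le5$. So $\xi_j$ is computable in polynomial time, has slopes in $[M,3M]$, and maps $[0,1]$ onto $[0,2M]$. The coordinate change $\xi(q)=(\xi_j(q_j))_j$ sends $q_e$ to $c_e$.

Let $\psi$ be the continuous triangle wave which, for $|t-n|\le1/2$, equals $n-t$ if the integer $n$ is even and $t-n$ if $n$ is odd. The *box* of a cell $c$ is $\{\xi\in\mathbb R^4:\|\xi-c\|\le1/2\}$. The box of a block is the union of the boxes of its cells.

Define a vector field $W$ on $\mathbb R^4$ by $W_j(\xi)=\psi(\xi_j)$, with one exception. Consider a pair whose larger cell is $c$, and whose smaller cell has $i$-th coordinate $c_i-s$, where $s=\pm1$. On the box of this pair, set
$$W_i=(1-\chi)\,\psi(\xi_i)+\chi\,\frac s2,\qquad\chi=1-2\max_{j\ne i}|\xi_j-c_j|.$$
On the boundary of that box, either $\chi=0$ or $\psi(\xi_i)=s/2$. So $W$ is continuous, is Lipschitz with an absolute constant, and satisfies $\|W\|\le1/2$. Put
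$$G(q)=q+\frac{W(\xi(q))}{12M}.$$

One step of $G$ changes $\xi_j$ by $\theta_jW_j$ for some $\theta_j\in[1/12,1/4]$, hence by at most $1/8$. Along $\dot q=G(q)-q$, the right derivative of $\xi_j$ has the same form. If $\xi\in[0,2M]^4$ and $\xi_j\le1/2$, then $W_j\ge-\xi_j$. The symmetric inequality holds near $2M$. Thus $G(Q)\subset Q$.

*Claim: in both kinds of time, the chain recurrent set of this dynamics on $Q$ is $\{q_e\}$, and these points are fixed.*

We work in the coordinates $\xi$. For a block with largest cell $c$, let $\mathcal O$ be the open set given by $|\xi_j-c_j|<1/2$ for even $c_j$ and $|\xi_j-c_j|<3/2$ for odd $c_j$. This is the interior of the union of the boxes of $c$ and its faces.

One step of $G$, or any sufficiently short positive time of the flow, carries a given point of the block's box into $\mathcal O$. Indeed:

- For even $c_j$, the distance $|\xi_j-c_j|$ contracts.
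- For odd $c_j$ outside the paired direction, there is a margin of $1$.
- In the paired direction, the only end without such a margin is $\xi_i=c_i-3s/2$. Within distance $1/4$ of that end, $W_i$ has the inward sign $s$.

Let $T_n\subset\mathbb R^4$ be the union of the boxes of the first $n$ blocks. These blocks are closed under taking faces, so their sets $\mathcal O$ lie in $\operatorname{int}T_n$. Hence $G$ maps $T_n$ into its interior.

For the flow, every point of the closed set $T_n$ enters the interior immediately, so $T_n$ is forward invariant. The time-$t$ maps are homeomorphisms of $\mathbb R^4$, so they also carry the interior into itself. In both cases, the part of $T_n$ in $Q$ is trapping.

A chain recurrent point lies on a complete orbit of chain recurrent points. By Lemma 4.1(a), each $T_n$ contains all of this orbit or none of it. So the orbit stays in the box of one block. Outside the paired direction, $\xi_j-c_j$ contracts or expands at a uniform exponential rate, and must therefore vanish on a complete orbit. In a pair this gives $\chi=1$ and $W_i=s/2$ at all times, which is impossible in a bounded box. In a single cell the orbit is the center $c_e$, where $W=0$. This proves the claim.

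We also need a bound on the speed. In the box of a pair, let $d=\max_{j\ne i}|\xi_j-c_j|$. Then $\|W\|\ge\max\{d,\frac12-2d\}\ge\frac16$. In the box of $c_e$, we have $\|W\|=\|\xi-c_e\|$. Therefore, for all $q\in Q$,
$$\min_e\|q-q_e\|\le72M\,\|G(q)-q\|. \tag{2}$$

**Step 4: lifting to $X$.** The cubes of radius $\rho$ about the points $q_e$ are disjoint and lie in $Q$. Let $\Phi=\Phi_0$ outside them, and let $\Phi(q_e)=z_e$. For $\lambda=\|q-q_e\|/\rho\in(0,1]$, put
$$\Phi(q)=(1-\lambda)z_e+\lambda\,\Phi_0\Big(q_e+\frac{q-q_e}{\lambda}\Big).$$
Then $\Phi$ takes values in $X$, and $\pi\Phi=\mathrm{id}$ by linearity. On each cube, $\Phi$ is the cone over the boundary values of $\Phi_0$, so its Lipschitz constant is $O(\operatorname{Lip}\Phi_0+1/\rho)$. The relevant end $e$ is found from $q_1$ in polynomial time. Define
$$F=\Phi\circ G\circ\pi.$$
This map satisfies (T1) and (T2), and it fixes every $z_e$.

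Since $\pi F=G\pi$ and $\pi$ is linear, $\pi$ sends orbits to orbits in both kinds of time. It therefore sends chain recurrent points to chain recurrent points. By the claim, a complete orbit of chain recurrent points in $X$ stays in one fiber $\pi^{-1}(q_e)$. On that fiber $F$ is the constant $z_e$. The only bounded complete orbit there, for the iteration or for $\dot x=z_e-x$, is $z_e$ itself. So the chain recurrent set is $\{z_e\}$.

Finally, let $q=\pi(x)$ and choose the minimizing $e$ in (2). Then
$$\|x-z_e\|\le\|x-F(x)\|+\operatorname{Lip}(\Phi G)\,\|q-q_e\|.$$
Together with (2) and $G(q)-q=\pi(F(x)-x)$, this gives (T3). ∎

### 6.3 Proof of Theorem 6.1

Let the game be $m\times n$. By Cramer's rule we can compute $D_0=2^{\mathrm{poly}(L)}$ such that each equilibrium strategy has a common denominator at most $D_0$. Put $\vartheta=1/(3D_0^2)$. Search all supports of size at most $8$ for an equilibrium. This takes polynomial time.

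**Case 1: the search finds an equilibrium $z$.** We use a variant of the dynamics in [19]. Put
$$F(x)=x+\nu(x)(z-x),\qquad\nu(x)=\min\{\vartheta,\ \operatorname{dist}(x,NE(g)\setminus\{z\})\}.$$
To compute $\nu$, round each coordinate of $x$ to the fraction within $\vartheta$ that has denominator at most $D_0$, if there is one. Then test whether the result is an equilibrium other than $z$.

So (T1) and (T2) hold. Condition (T3) holds because distinct equilibria are at least $3\vartheta$ apart. Lemma 4.1(b), with $V(x)=\|x-z\|$, shows that the chain recurrent set is $NE(g)$.

**Case 2: every equilibrium has supports of size at least $9$.** Write profiles as $(x,y)$. Assign to the first eight rows the eight vertices $\mu_1,\dots,\mu_8$ of $[0,1]^3$. Assign to every other row $i$ the center, $\mu_i=(\frac12,\frac12,\frac12)$. Define
$$\pi(x,y)=\Big(\sum_{j=1}^{n-1}\vartheta^{\,j-1}y_j,\ \ \sum_{i=1}^m x_i\mu_i\Big)\in[0,1]\times[0,1]^3.$$
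For $\Phi_0(t,w)$, let the row player use the product distribution on the eight vertices with mean $w$. Let the column player put weight $t$ on column $1$ and $1-t$ on column $n$. Then $\pi\Phi_0=\mathrm{id}$.

In an equilibrium, $y$ is not pure and $x$ gives positive weight to the center. Hence all coordinates of $\pi(x,y)$ lie in $(0,1)$. Their denominators are at most $D=D_0\vartheta^{-n}$.

The address determines the equilibrium, as follows. The number $y_1$ is the unique fraction within $\vartheta$ of the address that has denominator at most $D_0$. Subtracting it, dividing by $\vartheta$ and repeating recovers $y$. Given $y$, the strategies $x$ that complete it to an equilibrium form a polytope with explicit linear constraints. Since there are finitely many equilibria, this polytope has at most one point, which linear programming finds. If the given fraction is not an address, the procedure fails or a final check detects it.

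Proposition 6.3 now applies to the line system of Proposition 3.1. ∎

### 6.4 Arbitrary games

**Corollary 6.4.** *For every game $g$, with any number of players, and every rational $\epsilon>0$, there is a map whose chain recurrent set, in both kinds of time, is a finite subset of $NE_\epsilon(g)$. The family of these maps is tractable, with $L$ the binary length of $(g,\epsilon)$.*

*Proof.* Discard players who have only one strategy. If at least four players remain, let $\pi$ list the probability of the first strategy for four of them. Otherwise, suppose one player has at least eight strategies and another player remains. Let $\pi$ consist of the first probability of the latter, followed by $\sum_i x_i\mu_i$ for the former. In both cases $\Phi_0$ is constructed as above.

In the remaining cases, at most one player has a choice or $X$ has bounded dimension. An $\epsilon$-equilibrium $z$ can then be found in polynomial time [2], and the constant map $F=z$ works.

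Finding an $\epsilon/2$-equilibrium, with $\epsilon$ in binary, is in PPAD [8, 28]. So there is a line system on some $[N]$ in which every end $e\ne0$ yields such an equilibrium in polynomial time. Mix this profile slightly with the uniform one, and round its probabilities to multiples of $1/B$. Then move mass $e/(BN)$ from a second strategy to the one whose probability is the first coordinate of $\pi$.

For a suitable $B=2^{\mathrm{poly}(L)}$, the result is a fully mixed $\epsilon$-equilibrium $z_e$. Its address $a$ satisfies $BNa\equiv e\pmod N$, so $e$ can be recovered from $a$. Apply Proposition 6.3 with $D=2BN$. ∎

## 7 Conclusion

The topological obstruction to making the approximate equilibria the chain recurrent set persists exactly up to $\epsilon=1-1/K$. For exact equilibria of nondegenerate two-player games, no computational obstruction takes its place: the dynamics can be evaluated in polynomial time.

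Two parts of the conjecture in [19] are not settled here. With three or more players, exact equilibria can be irrational and doubly exponentially close to one another, and our addresses no longer identify them. Also, the conjecture allows the algorithm to answer with a degeneracy. Theorem 6.1 concerns nondegenerate inputs, and does not find a degeneracy when one exists.

The dynamics of Section 6 read the whole payoff table and may move against the players' interests. They show that an impossibility theorem for nondegenerate two-player games must assume more than continuity and efficient local computation, for instance a restriction on information, on incentives, or on the time to convergence.
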